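# Symplectic Coverings of Four-Manifolds and Topology of Quotients by Conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed oriented 3-manifold has a double branched covering that fibers over the circle. We show that the symplectic analogue in dimension 4 is false. If $Y=X/\mathrm{conj}$ is the quotient of a symplectic 4-manifold with $b^+(X)>1$ by an anti-symplectic involution, then $4b_1(Y)\le 4+5b^+(Y)$. This gives explicit closed oriented 4-manifolds with no regular symplectic branched covering, of any degree, whose deck group preserves the form up to sign. The same manifolds have no symplectic double covering branched along a connected or an orientable surface, even if no condition is put on the deck transformation.

## §1. Introduction

A *Real symplectic manifold* is a closed symplectic 4-manifold $(X,\omega)$ with an involution $\mathrm{conj}$ such that $\mathrm{conj}^*\omega=-\omega$. The fixed set $X_{\mathbb R}$ is a Lagrangian surface, possibly empty. The quotient $Y=X/\mathrm{conj}$ is a smooth oriented manifold, doubly covered by $X$ with branching along $X_{\mathbb R}$. We ask whether every closed oriented 4-manifold arises in this way, or at least has some symplectic double branched covering.

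Many manifolds that are far from symplectic do arise. The sphere $S^4$ is the quotient of $\mathbb{CP}^2$, and Finashin [F] obtained numerous connected sums of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}{}^2$ and $S^2\times S^2$ from real algebraic surfaces. Sakuma [S] showed that every closed oriented 3-manifold $M$ is doubly covered, with branching, by a surface bundle over the circle. Hence $S^1\times M$ has a symplectic double covering branched along tori. Fine and Panov [FP] proved that every closed oriented 4-manifold receives a map of positive degree from a symplectic one. Our question is the four-dimensional version of Sakuma's theorem and the two-sheeted strengthening of the theorem of Fine and Panov. I do not know an earlier source that states or answers it in this form.

The answer is negative. The method comes from [F, §4], where the quotient is followed through elementary modifications of the real part. Removing a crosscap by a real blow-down leaves $Y$ unchanged, and removing a sphere component performs a rational blow-down on $Y$. We add a modification that removes a projective plane, and run these moves as a minimal model program. At its end, Taubes' inequality $K^2\ge0$ passes from $X$ to $Y$.

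The problem and the main theorems are stated in §2. In §3 we carry out the program and prove the inequality of the abstract. In §4 we treat smooth involutions that reverse only the cohomology class of $\omega$. The main theorems follow in §5. In §6 we show that the class of quotients is nevertheless large, and §7 contains some applications.

One case is not settled here. It concerns double coverings whose deck transformation is unrelated to $\omega$ and whose branch surface is both nonorientable and has many components. For our examples, such a covering would produce a non-ruled symplectic 4-manifold of negative Euler characteristic. Whether one exists is a question of Gompf [G], and I know of no example.

The argument of §4 belongs to the real Seiberg–Witten theory of Tian and Wang [TW], and its parity step is a special case of Baraglia's localization principle [B]. Symplectic cuts along Lagrangian spheres and projective planes were used in [BLW]. For symplectic manifolds themselves, bounds on $b_1$ coming from $K^2\ge0$ appear in [K].

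## §2. The covering problem

Closed 4-manifolds are assumed smooth, connected and oriented. The branch set of a branched covering is a smoothly embedded closed surface, which may be empty, disconnected or nonorientable. A covering $X\to Y$ is *regular* if $Y=X/G$, where $G$ is its finite deck group. We call a regular covering *equivariantly symplectic* if $X$ has a symplectic form with $g^*\omega=\pm\omega$ for all $g\in G$.

**2.1. Problem.** *Does every closed oriented 4-manifold have an equivariantly symplectic regular branched covering? Does it have a double branched covering whose total space is symplectic?*

Let $L$ be obtained from $S^1\times S^3$ by surgery on a circle representing three times the generator of $\pi_1$. Then $\pi_1(L)=\mathbb Z/3$ and $\chi(L)=2$, so $L$ is a rational homology sphere. Put
$$Y_n=L\,\#\,n(S^1\times S^3).$$

**2.2. Theorem.** *For $n\ge2$, the manifold $Y_n$ has no equivariantly symplectic regular branched covering. In particular, it is not the quotient of a Real symplectic manifold.*

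**2.3. Theorem.** *For $n\ge2$, no double covering of $Y_n$ branched along a connected or an orientable surface is symplectic. More precisely, if $X\to Y_n$ is a double covering branched along $F$ and $X$ has a symplectic form, then*

1. *$F$ is nonorientable and has at least $8n-8$ components;*
2. *a minimal model of $X$ is neither rational nor ruled, and has $\chi\le-12(n-1)$ and $\sigma\ge8(n-1)$.*

Both theorems hold for either orientation of $Y_n$. The proofs use only its homotopy type.

For a closed 4-manifold $M$ put
$$k(M)=\tfrac12(\chi+\sigma)=1-b_1+b^+,\qquad c(M)=2\chi+3\sigma=4k(M)+\sigma(M).$$
If $M$ is symplectic with canonical class $K$, then $c(M)=K^2$.

Let $X\to Y$ be a double covering with deck transformation $\iota$ and fixed surface $F$. Then $H^*(Y;\mathbb R)$ is the $\iota$-invariant part of $H^*(X;\mathbb R)$, and
$$\chi(X)=2\chi(Y)-\chi(F),\qquad \sigma(X)=2\sigma(Y)-F\circ F, \tag{1}$$
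where $F\circ F$ is the normal Euler number in $X$. In the Real symplectic case $F=X_{\mathbb R}$ is Lagrangian, so $F\circ F=-\chi(F)$. As in [F, 7.4], this gives
$$k(X)=2k(Y),\qquad c(X)=2c(Y)+\chi(X_{\mathbb R}). \tag{2}$$
In this case we also have $b^+(X)\ge b^+(Y)+1$, because $[\omega]$ is anti-invariant.

We use the following known results. Here $\mathfrak s$ is the canonical $\mathrm{Spin}^c$ structure, and $\mathfrak s+K=\bar{\mathfrak s}$ is its conjugate.

**2.4. Theorem (Taubes [T1, T2, T3], Liu [Li]).** *Let $(X,\omega)$ be a closed symplectic 4-manifold.*

1. *If $b^+(X)>1$, then $SW(\mathfrak s)=\pm1$. If moreover $SW(\mathfrak s+e)\ne0$ for $e\in H^2(X;\mathbb Z)$, then $e\cdot[\omega]\le K\cdot[\omega]$, with equality only for $e=K$.*
2. *If $b^+(X)>1$ and $J$ is any compatible almost complex structure, then $K$ is dual to a sum $\sum m_iC_i$ of irreducible $J$-holomorphic curves with $m_i>0$. The sum is empty if $K=0$.*
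3. *If $X$ is minimal and $K^2<0$, then $X$ is an $S^2$-bundle over a surface.*

## §3. Modifications of Real symplectic manifolds

**3.1. Theorem.** *Let $X$ be a Real symplectic manifold with $b^+(X)>1$, and let $Y=X/\mathrm{conj}$. Then*
$$4b_1(Y)\le 4+5b^+(Y).$$
*In particular, this inequality holds whenever $b^+(Y)>0$.*

The proof rests on two lemmas and on the following observation about symplectic cuts [Le].

Suppose that a $\mathrm{conj}$-invariant function $h$ generates a free circle action on a neighborhood $U$ of a compact level $\{h=\varepsilon\}$. The cut removes $\{h<\varepsilon\}$ and collapses the orbits in this level. Near the collapsed level it is the reduction of $U\times\mathbb C$ at $h-\frac12|z|^2=\varepsilon$. The involution $(x,z)\mapsto(\mathrm{conj}\,x,\bar z)$ is anti-symplectic and preserves this moment map, so it inverts the circle action and descends to the reduction. Thus *the cut is again Real symplectic*.

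**3.2. Lemma.** *Let $R$ be a component of $X_{\mathbb R}$ diffeomorphic to $S^2$ or $\mathbb{RP}^2$. Then a tubular neighborhood of $R$ can be replaced by a tubular neighborhood of a sphere of square $-2$ or $-4$, respectively, so that the result is a Real symplectic manifold with real part $X_{\mathbb R}-R$.*

*Proof.* By the equivariant Lagrangian neighborhood theorem, a neighborhood of $R$ is identified with a neighborhood of the zero section in $T^*R$, with $\mathrm{conj}(x,p)=(x,-p)$. Give $R$ a round metric. Away from the zero section, a suitable multiple $h$ of $|p|$ generates a free circle action, the geodesic flow. Cut along a small level of $h$.

The collapsed level is the space $C\cong S^2$ of oriented closed geodesics of $R$. The involution reverses the orientation of each geodesic, so it has no fixed point on $C$.

Cutting on the other side of the same level gives $S^2\times S^2$ with its diagonal, or $\mathbb{CP}^2$ with a conic. The normal bundles in the two cuts are opposite, so $C^2=-2$ or $-4$. ∎

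**3.3. Lemma.** *If $b^+(X)>1$ and $K^2<0$, then $X$ admits a Real symplectic blow-down of one of two kinds:*

1. *a blow-down of an invariant exceptional sphere, which replaces a Möbius band in $X_{\mathbb R}$ by a disc;*
2. *a blow-down of two disjoint conjugate exceptional spheres, which does not change $X_{\mathbb R}$.*

*Proof.* An invariant metric determines a compatible $J$ for which $\mathrm{conj}$ is anti-holomorphic. Write $K=\sum m_iC_i$ as in 2.4(2). Since $K^2<0$, one of these curves, say $E$, has $K\cdot E<0$. Distinct irreducible curves intersect nonnegatively, so $E^2<0$. The adjunction formula gives $E^2+K\cdot E\ge-2$, with equality only for an embedded sphere. Hence $E$ is an embedded sphere with $E^2=K\cdot E=-1$. The same holds for the $J$-holomorphic curve $\bar E=\mathrm{conj}(E)$.

Suppose that $E\ne\bar E$. If they met, then $E+\bar E$ would have nonnegative intersection with every irreducible $J$-curve, including $E$ and $\bar E$. This would give $K\cdot(E+\bar E)\ge0$, whereas this number is $-2$. So they are disjoint. Blow down $E$, and transport the construction to $\bar E$ by $\mathrm{conj}$.

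Suppose that $E=\bar E$. A line bundle with an anti-linear involution covering the antipodal map of $S^2$ has even degree. Since $E^2=-1$, the involution on $E$ must therefore be a reflection. The equivariant symplectic neighborhood theorem identifies a neighborhood of $E$ with a neighborhood of the exceptional curve in the blow-up of $\mathbb C^2$, with its standard conjugation. Replace it by a standard ball; see also [R]. On the real part this replaces a Möbius band by a disc. ∎

*Proof of Theorem 3.1.* Each modification in Lemmas 3.2 and 3.3 exchanges invariant pieces bounded by rational homology spheres. All these pieces have $b_1=b^+=0$. By the Mayer–Vietoris sequence and its invariant part, the numbers $b^+(X)$, $b^+(Y)$ and $b_1(Y)$ do not change.

Apply Lemma 3.2 whenever $X_{\mathbb R}$ has a component of positive Euler characteristic, and Lemma 3.3 whenever $K^2<0$. Each step lowers the pair
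$$\bigl(\dim H_*(X_{\mathbb R};\mathbb Z/2),\ b_2(X)\bigr)$$
in the lexicographic order, so the process stops. The final manifold $X^*$ has $c(X^*)\ge0$ and $\chi(X^*_{\mathbb R})\le0$. By (2), its quotient $Y^*$ satisfies
$$0\le c(Y^*)=4-4b_1(Y^*)+5b^+(Y^*)-b^-(Y^*)\le4-4b_1(Y)+5b^+(Y).\qquad∎$$

**Remarks.**

1. For $R=S^2$, Lemma 3.2 has the same effect on $Y$ as the move $M_2$ of [F], a rational blow-down of degree 2. For $R=\mathbb{RP}^2$ it exchanges two rational homology balls in $Y$.
2. The two lemmas may have to alternate. Removing a projective plane lowers $K^2$ by one, and a real blow-down may then create a new sphere or projective plane.
3. The condition $b^+(X)>1$ is needed. If $C$ is a real curve of genus $n$ with nonempty real part, then the quotient of $C\times\mathbb{CP}^1$ has $b_1=n$ and $b^+=0$.

## §4. Involutions reversing the symplectic class

For a smooth involution, the first equality in (2) survives as an inequality.

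**4.1. Theorem.** *Let $(X,\omega)$ be a closed symplectic 4-manifold with $b^+(X)>1$. Let $X\to Y$ be a double branched covering whose deck transformation satisfies $\iota^*[\omega]=-[\omega]$. Then*
$$k(X)\le2k(Y).$$

*Proof.* We construct an involution on the Seiberg–Witten moduli space, show that it always has a fixed point, and compute the expected dimension of its fixed set. Standard facts about the equations are taken from [M], and all spaces carry the usual Sobolev completions.

*The involution.* Write $\iota^*\mathfrak s=\mathfrak s+e$. This structure has invariant $\pm1$, and comparing first Chern classes gives $2e=K-\iota^*K$. Hence $e\cdot[\omega]=K\cdot[\omega]$. By 2.4(1) we get $e=K$, that is, $\iota^*\mathfrak s\cong\bar{\mathfrak s}$.

Fix an $\iota$-invariant metric. The last isomorphism gives an anti-linear isometric lift $T$ of $\iota$ to the spinor bundles, compatible with Clifford multiplication. The map $T$ normalizes the gauge group, and $T^2$ is a gauge transformation. So $T$ induces an involution $\tau$ on the Hilbert manifold $\mathcal B$ of gauge classes of irreducible configurations.

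For a real self-dual form $\eta$, the equations
$$D_A\varphi=0,\qquad F_A^+=q(\varphi)+i\eta$$
define a Fredholm section $\Phi_\eta$ of index zero of a Hilbert bundle over $\mathcal B$. The involution lifts to this bundle, acting by $T$ on spinors and by $-\iota^*$ on imaginary forms. The section is equivariant when $\iota^*\eta=-\eta$.

Let $P$ be the set of anti-invariant $\eta$ for which there are no reducible solutions. Reducible solutions occur for only one value of the harmonic part of $\eta$. There is a nonzero anti-invariant self-dual harmonic form, because $[\omega]$ is anti-invariant and has positive square. Therefore $P$ is open and dense in the space of anti-invariant self-dual forms.

*Existence of a fixed solution.* Let $\eta\in P$. The zero set of $\Phi_\eta$ is compact. By 2.4(1), any small transverse perturbation of the section has an odd number of zeros.

Suppose that $\tau$ fixes no zero. Then it acts freely on a neighborhood of the zero set, and $\Phi_\eta$ descends to the quotient of this neighborhood. Make it transverse there by a small finite-dimensional perturbation, and lift back. The resulting number of zeros is even, a contradiction. So there is a $\tau$-fixed solution for every $\eta\in P$.

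*The index.* Let $[A,\varphi]$ be a fixed solution. After composing $T$ with a gauge transformation, we may assume that $T$ fixes $(A,\varphi)$. Then $T^2$ stabilizes an irreducible configuration, so $T^2=1$.

The index of the restriction of $\Phi_\eta$ to the fixed locus $\mathcal B^\tau$, as a section of the invariant subbundle, is the index of the invariant part of the deformation complex. Up to terms of order zero, this part is the sum of the following two.

- The Dirac operator on $T$-invariant spinors. Since $T$ is an anti-linear involution, its real index is the complex index of $D_A$, namely $\frac18(K^2-\sigma(X))=\frac12k(X)$.
- The complex $\Omega^0\to\Omega^1\to\Omega^+$ of $\iota$-anti-invariant forms. It has no cohomology in degree zero, and contributes
$$\bigl(b_1(X)-b_1(Y)\bigr)-\bigl(b^+(X)-b^+(Y)\bigr)=k(Y)-k(X).$$

Thus the index at every fixed solution is $k(Y)-\frac12k(X)$.

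*Transversality.* When $\eta$ ranges over all self-dual forms, the linearization of $(x,\eta)\mapsto\Phi_\eta(x)$ is onto at every irreducible zero. At a fixed zero it is equivariant, so by averaging it maps the invariant subspace onto the invariant subspace. Hence
$$\mathcal Z=\{(x,\eta)\in\mathcal B^\tau\times P:\ \Phi_\eta(x)=0\}$$
is a separable Banach manifold, and the projection $\mathcal Z\to P$ is Fredholm of index $k(Y)-\frac12k(X)$. We have shown that this projection is onto. By the Sard–Smale theorem its index is nonnegative. ∎

**Remark.** By (1), the conclusion says that $\chi(F)+F\circ F\ge0$ for the fixed surface $F$. Equality holds when $F$ is Lagrangian.

## §5. Coverings of the manifolds $Y_n$

The universal covering $\widetilde L$ of $L$ has $\chi=6$ and $\sigma=0$, so $b^+(\widetilde L)=2$. Therefore $Y_n$ has a 3-fold unbranched covering
$$Y'=\widetilde L\,\#\,3n(S^1\times S^3),\qquad b_1(Y')=3n,\quad b^+(Y')=2.$$
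For a double branched covering $X\to Y_n$, denote by $X'\to Y'$ its pull-back. The manifold $X'$ is connected, since the degrees 2 and 3 are coprime. It is a 3-fold unbranched covering of $X$, and $b^+(X')\ge b^+(Y')=2$. A symplectic form on $X$ and the deck involution both lift to $X'$.

Regular coverings of higher degree reduce to double ones by the next lemma.

**5.1. Lemma.** *If $Y$ has an equivariantly symplectic regular branched covering and $H^2(Y;\mathbb R)=0$, then $Y$ is homeomorphic to the quotient of a Real symplectic manifold.*

*Proof.* Let $Y=X/G$, and let $G_0\subset G$ be the subgroup preserving $\omega$. The nonzero class $[\omega]$ cannot be $G$-invariant, so $G_0$ has index 2.

The stabilizer of a point over the branch surface is a cyclic group of rotations about a surface. If its generator is symplectic, this surface is symplectic. If the generator $g$ is anti-symplectic, the surface is Lagrangian. In the latter case $g^2=1$, since otherwise the same surface would be fixed by the nontrivial symplectic rotation $g^2$. Thus $G_0$ acts freely outside an embedded symplectic surface $B$.

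Choose on the normal bundle of $B$ a compatible Hermitian structure and a connection, preserved by $G_0$ and conjugated by $G-G_0$. By the equivariant symplectic neighborhood theorem, fiber rotation is a Hamiltonian circle action near $B$. Its moment map $h$ is $G$-invariant and vanishes exactly on $B$.

The symplectic manifold $(X-B)/G_0$ has an anti-symplectic involution, induced by $G/G_0$. On each of its ends, a suitable multiple of $h$ generates a free circle action. Cut along a small invariant level, as in §3. The result is a closed Real symplectic manifold. Radial rescaling identifies it equivariantly with $X/G_0$, so its quotient is homeomorphic to $Y$. ∎

*Proof of Theorem 2.2.* We have $H^2(Y_n;\mathbb R)=0$. By Lemma 5.1 it suffices to exclude a Real symplectic manifold $X$ with quotient homeomorphic to $Y_n$. For such an $X$, Theorem 3.1 applied to $X'$ gives $12n\le14$. This is false for $n\ge2$. ∎

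*Proof of Theorem 2.3.* Since $H^2(Y_n;\mathbb R)=0$, the deck transformation $\iota$ acts as $-1$ on $H^2(X;\mathbb R)$. In particular it reverses $[\omega]$, and its lift reverses the symplectic class of $X'$. Theorem 4.1 gives $k(X')\le2k(Y')$. The number $k$ is multiplicative in unbranched coverings, so
$$k(X)\le2k(Y_n)=-2(n-1).$$

Let $X_0$ be a minimal model of $X$. It has the same $b_1$, $b^+$ and $k$ as $X$. It is neither rational nor ruled, because every finite covering of a blown-up rational or ruled manifold has $b^+=1$, whereas $b^+(X')\ge2$. By 2.4(3) we have $4k(X)+\sigma(X_0)=c(X_0)\ge0$. Hence
$$\sigma(X_0)\ge8(n-1),\qquad \chi(X_0)=2k(X)-\sigma(X_0)\le-12(n-1),$$
which is assertion (2).

Since $b^+(X)\ge\sigma(X_0)$, we also get
$$b_1(X)=1+b^+(X)-k(X)\ge10n-9.$$
If $F$ has $m$ components, then $b_1(X)\le2n+m-1$ by Supplement 7.4. Therefore $m\ge8n-8$.

Finally, suppose that $F$ is orientable. Its class in $H_2(X;\mathbb Z)$ is $\iota$-invariant, hence a torsion class. So $F\circ F=0$, and $\sigma(X)=0$ by (1). Arnold's lemma [A] states that $x\cdot\iota_*x\equiv x\cdot[F]\pmod2$ for every two-dimensional class $x$. For integral $x$, the left side is $-x^2$ and the right side is zero. So the intersection form of $X$ is even, and $X=X_0$. This contradicts $\sigma(X_0)\ge8$. ∎

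## §6. Fibered constructions

The obstruction of §3 does not come from a general simplicity of quotients. We show this with two variants of the $\mathbb Z/2$-surgeries of [F, §6]. They are elementary and may be known to specialists.

**6.1. Theorem.** *Let $Z$ be a closed symplectic 4-manifold containing a symplectic torus $\Sigma$ of square zero. For every $p\ge0$, some logarithmic transform of $Z$ of multiplicity $p$ along $\Sigma$ is the quotient of a Real symplectic manifold.*

*Proof.* After rescaling, a punctured neighborhood of $\Sigma$ has coordinates $a,b,\theta\in\mathbb R/\mathbb Z$ and $t>0$ in which $\omega=da\wedge db+dt\wedge d\theta$. Here the $\theta$-circle is the meridian $\mu$. Put $a'=a+pt$ and $\theta'=\theta-pb$, so that $\omega=da'\wedge db+dt\wedge d\theta'$. On a thin shell $|t-t_0|<\delta$, the involution
$$r(a',b,t,\theta')=(a',-b,2t_0-t,\theta')$$
is anti-symplectic.

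Take two copies of $Z-\{t\le t_0-\delta\}$, with the forms $\omega$ and $-\omega$, and glue their shells by $r$. This is a symplectic sum [G], and exchanging the copies is a real structure on it.

The quotient of the shell by $r$ is $T^2\times D^2$, where $D^2$ is the quotient of the $(b,t)$-annulus. The boundary of this disc has constant $a'$ and $\theta'$, so it represents the class of the $b$-circle plus $p\mu$. Thus the quotient is a logarithmic transform of multiplicity $p$. ∎

**6.2. Corollary.** *The K3 surface is the quotient of a Real symplectic manifold. Every finitely presented group is the fundamental group of such a quotient.*

*Proof.* A transform of multiplicity one along a regular fiber in a cusp neighborhood does not change the diffeomorphism type [GS, §8.3]. Such a symplectic fiber exists in an elliptic K3 surface. It also exists in Gompf's manifolds with prescribed fundamental group [G], which are symplectic sums with rational elliptic surfaces. ∎

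**6.3. Theorem.** *Every closed oriented 4-manifold $Y$ is the quotient of an achiral Lefschetz fibration $X\to\mathbb{CP}^1$ by an involution that covers complex conjugation and has a torus as its fixed set.*

*Proof.* By Etnyre and Fuller [EF] (see also [By, §4]), we can write $Y=W\cup(S^1\times D^3)$, where $W$ has an achiral Lefschetz fibration $f$ over $\mathbb{CP}^1$ that restricts to the projection on $\partial W=S^1\times\mathbb{CP}^1$.

On $S^1\times\mathbb{CP}^1\times[-1,1]$ consider the involution $(\theta,z,t)\mapsto(\theta,\bar z,-t)$. Its fixed set is a torus and its quotient is $S^1\times D^3$. Attach one copy of $W$ at $t=1$ by the identity, and another at $t=-1$ by $(\theta,z)\mapsto(\theta,\bar z)$. The involution extends by exchanging the copies, and the quotient is $Y$. The maps $f$, $z$ and $\bar f$ on the three pieces form the required fibration. ∎

So the analogue of Sakuma's theorem holds if critical points of both orientations are allowed. By Theorem 2.3, for $Y=Y_n$ with $n\ge2$ the total space in Theorem 6.3 is never symplectic.

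## §7. Some applications

The first corollary is immediate from Theorem 3.1.

**7.1. Corollary.** *If $b\ge1$ and $4a>4+5b$, then $a(S^1\times S^3)\,\#\,b\,\mathbb{CP}^2\,\#\,l\,\overline{\mathbb{CP}}{}^2$ is not the quotient of a Real symplectic manifold, for any $l\ge0$. The same holds with $S^2\times S^2$ in place of $\mathbb{CP}^2$. Thus no fixed number of stabilizations turns every closed 4-manifold into such a quotient.*

**7.2. Corollary.** *A Real symplectic manifold with $b^+(X)>1$ and $b^+(X/\mathrm{conj})\le3$ has $\chi(X)+\sigma(X)\ge0$.*

*Proof.* Theorem 3.1 says that $4k(Y)\ge-b^+(Y)\ge-3$. Hence $k(Y)\ge0$, and (2) gives $k(X)\ge0$. ∎

The next statement uses only Theorem 4.1, and so also lies within the scope of the localization method of [B].

**7.3. Corollary.** *A symplectic 4-manifold with $b_1=0$ and $b^+>1$ is not a double branched covering of a rational homology sphere.*

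*Proof.* The deck transformation would reverse $[\omega]$, and Theorem 4.1 would give $1+b^+\le2$. ∎

**7.4. Supplement.** We prove the estimate used in §5. If $X\to Y$ is a connected double covering whose branch surface has $m$ components, then
$$b_1(X)\le b_1(Y)+\dim H_1(Y;\mathbb Z/2)+m-1.$$

Let $U\subset Y$ be the exterior of the branch surface. The kernel of the surjection $H_1(U;\mathbb Z/2)\to H_1(Y;\mathbb Z/2)$ is generated by the $m$ meridians, so
$$\dim H_1(U;\mathbb Z/2)\le\dim H_1(Y;\mathbb Z/2)+m.$$

The covering defines a nontrivial local system $\widetilde{\mathbb Z}$ on $U$, with $H_0(U;\widetilde{\mathbb Z})=\mathbb Z/2$. Its reduction modulo 2 is the constant system, so the universal coefficient theorem gives
$$\operatorname{rank}H_1(U;\widetilde{\mathbb Z})\le\dim H_1(U;\mathbb Z/2)-1.$$

The anti-invariant part of $H_1(X;\mathbb Q)$ is a quotient of $H_1(U;\widetilde{\mathbb Z})\otimes\mathbb Q$, and the invariant part has dimension $b_1(Y)$. The estimate follows. For $Y_n$ we have $H_1=\mathbb Z^n\oplus\mathbb Z/3$, and the bound is $2n+m-1$.

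## References

[A] V. I. Arnold, *On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms*, Funct. Anal. Appl. 5 (1971).

[B] D. Baraglia, *Exotic embedded surfaces and involutions from Real Seiberg–Witten theory*, Internat. J. Math. 37 (2026), 2650028.

[BLW] M. S. Borman, T.-J. Li, W. Wu, *Spherical Lagrangians via ball packings and symplectic cutting*, Selecta Math. 20 (2014).

[By] R. İ. Baykur, *Kähler decomposition of 4-manifolds*, Algebr. Geom. Topol. 6 (2006), 1239–1265.

[EF] J. Etnyre, T. Fuller, *Realizing 4-manifolds as achiral Lefschetz fibrations*, Int. Math. Res. Not. (2006).

[F] S. M. Finashin, *Rokhlin conjecture and topology of quotients of complex surfaces by complex conjugation*, arXiv:dg-ga/9506007.

[FP] J. Fine, D. Panov, *Symplectic domination*, Bull. Lond. Math. Soc. 53 (2021); arXiv:1905.05671.

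[G] R. E. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[GS] R. E. Gompf, A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[K] D. Kotschick, *Minimizing Euler characteristics of symplectic four-manifolds*, Proc. Amer. Math. Soc. 134 (2006).

[Le] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995).

[Li] A.-K. Liu, *Some new applications of general wall crossing formula, Gompf's conjecture and its applications*, Math. Res. Lett. 3 (1996).

[M] J. W. Morgan, *The Seiberg–Witten Equations and Applications to the Topology of Smooth Four-Manifolds*, Princeton Univ. Press, 1996.

[R] A. Rieser, *Lagrangian blow-ups, blow-downs, and applications to real packing*, J. Symplectic Geom. 12 (2014).

[S] M. Sakuma, *Surface bundles over $S^1$ which are 2-fold branched cyclic coverings of $S^3$*, Math. Sem. Notes Kobe Univ. 9 (1981).

[T1] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

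[T2] C. H. Taubes, *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).

[T3] C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996).

[TW] G. Tian, S. Wang, *Orientability and real Seiberg–Witten invariants*, Internat. J. Math. 20 (2009).
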